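# When does the logistic MLE exist? The phase diagram of the hypergraph β-model and universality of the Candès–Sur transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp sample size at which the maximum likelihood estimator starts to exist in the hypergraph β-model with a random design. The result covers every group size $2\le k\le n/2$, heterogeneous parameters and rare outcomes. There are exactly two obstructions: separation by a single vertex, and the Gaussian phase transition of Candès and Sur. When the first dominates, we obtain an exact hitting-time theorem. The same method shows that the Candès–Sur transition holds for i.i.d. covariates of any fixed law with finite variance, provided the signal is delocalized.

## 1. Introduction

### 1.1 The problem

Let $2\le k\le n/2$. We observe i.i.d. pairs $(x_j,y_j)$. Here $x_j\in\{0,1\}^n$ is the incidence vector of a uniform $k$-subset of $[n]$, and $y_j\in\{\pm1\}$ satisfies
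$$P(y=1\mid x)=\sigma(\beta\cdot x),\qquad \sigma(r)=1/(1+e^{-r}).$$
We call $y=1$ a success.

A *separator* of a sample is an affine function $f$, not identically zero on the support of $x$, with $y_jf(x_j)\ge0$ for all $j$. Since $\mathbf 1\cdot x=k$, every affine function equals $\alpha\cdot x$ for a unique $\alpha$. A unique finite MLE exists if and only if there is no separator [AA]. Let $\tau$ be the first sample size at which this happens.

Put $p=k/n$, $\kappa=\sqrt{k(1-p)}$ and $z=(x-p\mathbf 1)/\kappa$. Then $\|z\|_2=1$ and $z\perp\mathbf 1$. Write
$$\beta\cdot x=\theta+b\cdot z,\qquad b\perp\mathbf 1,\qquad \gamma=\|b\|_2/\sqrt n .$$
The log-odds have mean $\theta$ and variance asymptotic to $\gamma^2$. Let $\epsilon=\min\{P(y=1),P(y=-1)\}$.

Two quantities govern $\tau$.

* Let $\tau_0$ be the first time at which, for every vertex $v$, all four values of $(x_v,y)$ have occurred. Before then, one of $\pm x_v$, $\pm(1-x_v)$ is a separator, so $\tau\ge\tau_0$.
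* Let $G,Z$ be independent standard normals, and let $Y\in\{\pm1\}$ have $P(Y=1\mid G,Z)=\sigma(\theta+\gamma G)$. The Candès–Sur function is
$$h=h(\theta,\gamma)=\min_{a,t\in\mathbb R}E\big(Z-Y(a+tG)\big)_+^2 .$$

### 1.2 Previous results

Vojnović and Wang [VW] proved the best previous bounds for this model. For fixed $k$ and success probabilities in $[\epsilon,1-\epsilon]$, about $2^{k-1}\epsilon^{-1}n\log n$ experiments suffice, and the order $\epsilon^{-1}n\log n$ is optimal. Their simulations suggest that for homogeneous probabilities the threshold is $\epsilon^{-1}(n/k)\log n$, and they leave this open. The gap is exponential in $k$.

Sharp thresholds are known for several dense designs.

* Cover [Co] found the threshold $2n$ for fair labels and points in general position. Tikhomirov [Ti] extended it to symmetric subgaussian i.i.d. entries.
* Candès and Sur [CS] found the threshold $n/h$ for Gaussian covariates with $\theta,\gamma$ fixed. Tang and Ye [TY] treated elliptical covariates.
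* Montanari, Ruan, Saeed and Sohn [MRSS] proved universality of the maximum margin for dense subgaussian features. This gives separation below the threshold. Above it they show that the margin tends to zero, which does not by itself exclude a separator.

For other non-Gaussian designs, Chardon, Lerasle and Mourtada [CLM] give conditions that are sharp up to constant or logarithmic factors. None of these dense results covers sparse binary covariates.

### 1.3 New results

All parameters may depend on $n$, and "w.h.p." means with probability tending to one as $n\to\infty$. Fix a constant $B$.

**Theorem 1.** *Let $2\le k\le n/2$, $\|b\|_\infty\le B$ and $|\theta|\le B\log n$. For every fixed $\delta>0$, w.h.p.*
$$\max\{\tau_0,\,(1-\delta)n/h\}\;\le\;\tau\;\le\;\max\{\tau_0,\,(1+\delta)n/h\}.$$
*If $k=o(\log n)$, then $\tau=\tau_0$ w.h.p., with no restriction on $\theta$.*

The condition on $b$ says that $|\beta_u-\beta_v|=O(k^{-1/2})$. For fixed $k$ it allows any bounded heterogeneity. For growing $k$ it is the scale at which the log-odds have bounded variance. The condition on $\theta$ allows polynomially rare outcomes.

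To make the threshold explicit, let
$$\lambda_v^\pm=P(x_v=1,\,y=\pm1),\qquad \Sigma(t)=\sum_{v}\big(e^{-t\lambda_v^+}+e^{-t\lambda_v^-}\big),$$
and define $t_0$ by $\Sigma(t_0)=1$.

**Corollary 2.** *Under the same assumptions, $\tau/\max\{t_0,n/h\}\to1$ in probability. If $b=0$ or $k\to\infty$, this reads*
$$\tau=(1+o_P(1))\,n\,\max\Big\{\frac{\log n}{k\epsilon},\ \frac1h\Big\}.$$
*If $k\to\infty$ and $\epsilon\to0$, then $h\sim2\epsilon\log(1/\epsilon)$.*

Thus the threshold proposed in [VW] is correct up to $k\sim(h/\epsilon)\log n$, and the Gaussian threshold takes over there. For example, $\beta=0$ gives $\tau\sim2n\max\{1,(\log n)/k\}$. So Cover's value $2n$ holds exactly down to $\log n$ nonzero entries per row.

**Theorem 3.** *Let $x\in\mathbb R^n$ have i.i.d. coordinates, and let $z$ be $x$ rescaled so that each coordinate has mean $0$ and variance $1/n$. Let $P(y=1\mid x)=\sigma(\theta+b\cdot z)$ with $|\theta|\le B$ and $\|b\|_\infty\le B$, and fit a logistic model with intercept. Suppose that the coordinates*

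*(a) have a fixed law with finite positive variance, or*

*(b) are Bernoulli$(p)$ with $p\le1/2$ and $np/\log n\to\infty$.*

*Then $\tau h/n\to1$ in probability.*

### 1.4 Method

Lindeberg's method compares bounded average losses over vectors with bounded entries (see [MS]). Existence of the MLE concerns all vectors and every observation, and for sparse designs it is not always universal. We close this gap in three ways.

1. We treat the large coordinates of a separator as arbitrary offsets, and prove a Gaussian bound that is uniform in the offsets. Only separators of small support survive, and these are handled combinatorially (§§3–4).
2. We turn approximate separators into exact ones, using a leave-one-out inequality and a spread property of the left kernel (§5).
3. For rare outcomes we use exponential tilting, as Dyer, Füredi and McDiarmid did for random $0/1$ polytopes [DFM] (§6).

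## 2. Preliminaries

By symmetry we assume $\theta\le0$, and we put $\ell=\log(1/\epsilon)$. We may take $\delta<1/4$. By passing to subsequences, it suffices to treat three regimes:

* **I:** $k=o(\log n)$.
* **II:** $k\ge c\log n$, and $(\theta,\gamma)$ has a finite limit.
* **III:** $k\ge c\log n$, and $\theta\to-\infty$.

Positive constants $c,C$ may change from line to line and never depend on $n$. We write $r_\pm=\max\{\pm r,0\}$.

We use the Bernstein, McDiarmid, symmetrization and contraction inequalities [BLM]. We also use the VC inequality in the following form. Suppose a class of sets induces at most $e^D$ subsets on any $m$ points. Then, with probability at least $1-e^{-2mr^2}$, all its empirical frequencies are within $C\sqrt{D/m}+r$ of their probabilities. For Boolean combinations of boundedly many halfspaces in $\mathbb R^d$, one may take $D=Cd\log(em/d)$.

We couple $x$ to a vector $x^\circ$ with i.i.d. Bernoulli$(p)$ coordinates. To obtain $x$, add or delete uniformly random elements of $x^\circ$ until its size is $k$. Put $z^\circ=(x^\circ-p\mathbf 1)/\kappa$. Then $E\|z-z^\circ\|_2^2\le1/\kappa$.

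**Lemma 4.**

*(a) For every $u$, we have $E(u\cdot z)^2\le2\|u\|_2^2/n$ and*
$$\log Ee^{u\cdot z}\le\Big(1-\frac1{2\kappa}\Big)^{-2}\frac1{2n}\sum_vu_v^2e^{2|u_v|/\kappa}.$$

*(b) Conditioning on $x_v=0$, on $x_v=1$, or on $x_u=x_v=1$ multiplies $P(y=\pm1)$ by $e^{O(1/\kappa)}$.*

*(c) We have $\epsilon\asymp P(y=1)\asymp e^\theta$, $P(y=-1)\asymp1$, and $P(y=1\mid x)\le C\epsilon e^{b\cdot z}$. With $\pi(x)=\min_\pm P(y=\pm1\mid x)$, every event $A$ determined by $x$ satisfies $E[\pi 1_A]\ge c\,\epsilon P(A)^2$.*

*Proof.* (a) The covariance of $z$ is $1/(n-1)$ times the projection onto $\mathbf 1^\perp$. By symmetry $E[z^\circ\mid z]=\rho z$, where $\rho=E\,z\cdot z^\circ\ge1-1/(2\kappa)\ge1/2$. Jensen's inequality gives $Ee^{u\cdot z}\le Ee^{u\cdot z^\circ/\rho}$. Now use $Ee^{\lambda z_v^\circ}\le1+\lambda^2e^{|\lambda|/\kappa}/(2n)$.

(b) The conditioned set can be obtained from an unconditioned one by at most two swaps. These change $b\cdot z$ by $O(1/\kappa)$, and $\log\sigma$ is 1-Lipschitz.

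(c) We have $\sigma(r)\le e^r$, $\pi\ge\frac12e^{\theta-|b\cdot z|}$ and $P(y=-1\mid x)\ge\frac12e^{-|b\cdot z|}$. By (a), $Ee^{|b\cdot z|}\le C$. Cauchy–Schwarz then gives $P(A)^2\le C\,E[1_Ae^{-|b\cdot z|}]$. All the claims follow. ∎

**Lemma 5.** *Let $m\ge n$ and $I\subset[n]$ with $|I|\ge n/2$. Let $D_1,\dots,D_m\in\mathbb R^I$ be independent, each with exchangeable coordinates. Then*
$$E\sup_{u\perp\mathbf 1,\ \|u\|_2\le\sqrt n}\ \frac1m\sum_j|u\cdot D_j|\le C\Big(\frac1m\sum_jE\|D_j\|_2^2\Big)^{1/2}.$$

*Proof.* For such $u$, exchangeability gives $E(u\cdot D_j)^2\le4E\|D_j\|_2^2$. This bounds the mean of the average. By symmetrization and contraction, the expected largest deviation from the mean is at most $4\sqrt n\,m^{-1}E\|\sum_j\varepsilon_jD_j\|_2$, where the $\varepsilon_j$ are random signs. Apply Cauchy–Schwarz. ∎

By adding a multiple of $\mathbf 1\cdot x-k$, any affine function can be put in *balanced form* $a+\alpha\cdot x$, meaning that $0$ is a median of the $\alpha_v$.

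**Lemma 6.** *Let $f=a+\alpha\cdot x$ be in balanced form, with $|\alpha_v|\ge\rho>0$ for at least $s\ge1$ coordinates. Then*
$$P\big(|f|\ge c\rho\sqrt{sp}\big)\ge c\min\{1,sp\}.$$
*The same holds without balancing, in any dimension, if $x$ has i.i.d. Bernoulli$(p)$ coordinates.*

*Proof.* After changing the sign of $f$ if necessary, $A=\{v:\alpha_v\ge\rho\}$ has at least $s/2$ elements. Also $A'=\{v:\alpha_v\le0\}$ has at least $n/2$.

Generate $x$ by drawing $k$ disjoint random ordered pairs and choosing one vertex from each by a fair coin. The number $R$ of pairs in $A\times A'$ has $ER\ge sp/4$ and $ER^2\le ER+C(ER)^2$. By Paley–Zygmund, $R\ge sp/8$ with probability at least $c\min\{1,sp\}$.

Given the pairs, $f$ is a constant plus a Rademacher sum. It satisfies $Ef^2\ge R\rho^2/4$ and $Ef^4\le3(Ef^2)^2$. Apply Paley–Zygmund again.

In the Bernoulli case, apply the same argument to $f(x)-f(x')$ for an independent copy $x'$. Now $R$ counts the coordinates with $|\alpha_v|\ge\rho$ and $x_v\ne x_v'$. ∎

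**Lemma 7.** *The minimum defining $h$ is attained, $h$ is continuous, and $0<h\le1/2$. Moreover $h\asymp\epsilon(1+|\theta|)$. In regime III, $h\sim2\epsilon\ell$.*

*Proof.* The objective is continuous and positive, and equals $1/2$ at the origin. It is at least $E(Y(a+tG))_-^2\ge c(a^2+t^2)$, locally uniformly in $(\theta,\gamma)$. This proves the first sentence.

Let $\theta\to-\infty$. Put $\epsilon'=P(Y=1)\sim e^{\theta+\gamma^2/2}$ and $\ell'=\log(1/\epsilon')$. Taking $t=0$ and $a=-\sqrt{2\ell'}$ gives $h\le2\epsilon'\ell'+2\epsilon'$.

Conversely, choose a constant $C_1\ge|E[G\mid Y=1]|$, and put $A=-a-C_1|t|$. On $\{Y=1\}$ use Jensen's inequality. On $\{Y=-1\}$ keep only the event $\operatorname{sign}(t)G\in[C_1,C_1+1]$, with $\operatorname{sign}(0)=1$. The objective is then at least
$$\epsilon'A_+^2+cE(Z-A)_+^2 .$$
For fixed $\eta>0$ and $A\le(1-\eta)\sqrt{2\ell'}$, the second term is much larger than $\epsilon'\ell'$. Hence $h\sim2\epsilon'\ell'$, which also gives $h\asymp\epsilon(1+|\theta|)$.

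If $k\to\infty$, the coupling and the central limit theorem show that $b\cdot z$ is asymptotically $N(0,\gamma^2)$. Lemma 4(a) gives uniform integrability of $e^{b\cdot z}$, so $\epsilon\sim\epsilon'$. ∎

**Lemma 8.** *We have $t_0\asymp\log n/(p\epsilon)$, and $\tau_0\le Ct_0$ w.h.p. If $k\le\log^3n$, then $\tau_0/t_0\to1$ in probability. If $k>\log^3n$, then $t_0=o(n/h)$.*

*Proof.* Lemma 4 gives $\lambda_v^+\asymp p\epsilon$ and $\lambda_v^-\asymp p$. This gives the order of $t_0$, and the last claim follows from Lemma 7 and $|\theta|\le B\log n$. For $0<\eta\le1$, the bound $t_0\lambda_v^\pm\ge c\log n$ and Hölder's inequality give
$$\Sigma((1+\eta)t_0)\le n^{-c\eta},\qquad n^{c\eta}\le\Sigma((1-\eta)t_0)\le(2n)^\eta. \tag{1}$$

So w.h.p. all cells $\{x_v=1,y=\pm1\}$ have occurred by time $(1+\eta)t_0$. The cells with $x_v=0$ have probability at least $c\epsilon$, so w.h.p. they have all occurred by time $C\epsilon^{-1}\log n=O(pt_0)$.

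Now let $k\le\log^3n$ and $t=\lfloor(1-\eta)t_0\rfloor$. Count the cells with $x_v=1$ and probability $\lambda\le3\log n/t$ that have not occurred by time $t$. The mean count is $(1+o(1))\Sigma(t)-o(1)\to\infty$. Two distinct such cells intersect with probability $O(p\lambda)$, so both are missing with probability at most $e^{-t\lambda-t\lambda'+o(1)}$. Chebyshev's inequality gives $\tau_0>t$ w.h.p. ∎

## 3. Separators of small support

Call a deterministic sample size $m_0=m_0(n)$ *good* if, for each fixed $\eta>0$, w.h.p. every separator $f$ of the first $m_0$ observations has $P(f(x)\ne0)\le\eta$. Here $x$ is a fresh draw. Any size larger than a good size is good.

**Proposition 9.** *Let $m_0$ be good. If $m_0\ge2t_0$ or $k\le\log^3n$, then w.h.p. $\tau\le\max\{\tau_0,(1+\delta)m_0\}$.*

*Proof.* Consider $m\ge m_0$ observations, and fix a small $\eta$. By goodness and Lemma 6, w.h.p. every separator has a balanced form $a+\alpha\cdot x$ with $|\operatorname{supp}\alpha|\le\eta/p$. Then $P(f=a)\ge1-\eta$, so $a=0$.

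A support $U$ with prescribed signs is ruled out by any observation that meets $U$ in exactly one vertex $v$ and has the label opposite to the sign of $v$. By Lemma 4(b), an observation does this with probability at least $(1-C|U|p)\sum_{v\in U}\lambda_v^{\mp}$. Choose $\eta$ with $C\eta\le0.01$. For $s\le\eta/p$, the expected number of signed supports of size $s$ that are not ruled out is then at most
$$\Sigma(0.99m)^s/s!. \tag{2}$$
If $m_0\ge2t_0$, the sum of (2) over $s\ge1$ tends to zero by (1), and we are done.

Suppose instead that $k\le\log^3n$. For $m\ge\max\{m_0,0.98t_0\}$, (1) and (2) show that w.h.p. every separator has support of size at most $n^{0.04}$. The vectors $\alpha$ of the separators, together with $0$, form a convex cone. A generic element of this cone has as its support the union of all the supports. So this union also has size at most $n^{0.04}$.

Let $m_1=\lfloor\max\{(1+\delta)m_0,0.99t_0\}\rfloor$. Split $[m_1]$ into boundedly many blocks, each of size at most $\min\{\delta/3,0.01\}m_1$. Let all later observations form one more block. For each block $i$, let $U_i$ be the union of the supports of the separators of the observations in $[m_1]$ outside that block. Then $U_i$ is independent of block $i$, and w.h.p. $|U_i|\le n^{0.04}$.

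Call an observation *early* if it is a success among the first $2t_0$, or if it is among the first $Cp^{-1}\log n$. For large $C$, w.h.p. the first success and the first failure containing each vertex are early. Given $U_i$, the expected number of early observations in block $i$ that meet $U_i$ at least twice is at most
$$C|U_i|^2p^2\big(\epsilon t_0+p^{-1}\log n\big)\le Cn^{0.08}p\log n=o(1).$$
So w.h.p. there is no such observation in any block.

Suppose that $\alpha\cdot x$ separates the first $\max\{\tau_0,m_1\}$ observations, and that $\alpha_v\neq0$. The support of $\alpha$ lies in every $U_i$. So the first success and the first failure containing $v$ both meet this support only in $v$. They force $\alpha_v\ge0$ and $\alpha_v\le0$, a contradiction. Finally, $0.99t_0\le\tau_0$ w.h.p. by Lemma 8. ∎

**Lemma 10.** *In regime I, $m_0=\lceil t_0/2\rceil$ is good.*

*Proof.* Keep each observation with probability $\pi(x)/P(y\mid x)$. A kept observation has a fair label independent of $x$. Its covariate has a law $\mu$ with $\mu(A)=E[\pi1_A]/E\pi\ge cP(A)^2$.

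W.h.p. at least $c\epsilon t_0\gg n$ observations are kept. By the VC inequality, every separator then has $\frac12\mu(f\ne0)=o(1)$, uniformly. ∎

## 4. Existence above the Gaussian threshold

In this section we are in regime II. Let $g_j$ denote independent Gaussian vectors with i.i.d. $N(0,1/n)$ coordinates.

**Lemma 11.** *Fix $M_0$. Let $m\ge n$ and $|I|\ge n/2$. Let $b'\in\mathbb R^I$ and all elements of a nonempty compact set $\mathcal U\subset\mathbb R^I$ be orthogonal to $\mathbf 1$, with entries bounded by $M_0$. Let $\phi_j(\pm1,\cdot):\mathbb R\to[0,M_0]$ be 1-Lipschitz. For rows $\mathbf r=(r_j)$ in $\mathbb R^I$, put*
$$\Psi(\mathbf r)=E_y\min_{u\in\mathcal U}\frac1m\sum_j\phi_j(y_j,u\cdot r_j),$$
*where the labels are independent with $P(y_j=1)=\sigma(\theta+b'\cdot r_j)$.*

*Let $x_j$ be independent uniform $k_j$-subsets of $I$, with $m^{-1}\sum_j\big|k_j-p|I|\big|\le M_0\kappa$, and let $z_j=(x_j-p\mathbf 1)/\kappa$. Then $E\Psi(\mathbf z)-E\Psi(\mathbf g)\to0$, uniformly over all these choices.*

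*Proof.* Couple $x_j$ to a Bernoulli vector on $I$ as before, so that $m^{-1}\sum_jE\|z_j-z_j^\circ\|_2^2\le(M_0+1)/\kappa$. The labels can be coupled to differ with probability at most $|b'\cdot(z_j-z_j^\circ)|$. Lemma 5 gives $E|\Psi(\mathbf z)-\Psi(\mathbf z^\circ)|\to0$.

Fix $\eta>0$. Replace $\mathcal U$ by an $\eta$-net $\mathcal N\subset\mathcal U$ in $\ell_\infty$, of size $e^{O(n)}$. Smooth each $\phi_j$ at scale $\eta$. Then replace the minimum of the sum by
$$F=-A^{-1}\log\sum_{u\in\mathcal N}\exp\Big(-A\sum_j\phi_j(y_j,u\cdot r_j)\Big),$$
where $A$ is a large constant. By Lemma 5, these steps change $E\Psi(\mathbf z^\circ)$ and $E\Psi(\mathbf g)$ by $O(\eta)$.

The first three derivatives of $F$ in any one entry $r_{jv}$ are bounded in terms of $M_0$ and $\eta$. The same holds for $E_yF$, because flipping $y_j$ changes $F$ by at most $M_0$. Exchange the entries of $\mathbf z^\circ$ for Gaussian entries one at a time. The first two moments agree, so the total change in $EF/m$ is at most
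$$Cn\big(E|z_{11}^\circ|^3+E|g_{11}|^3\big)=O(1/\kappa).$$
Let $n\to\infty$ and then $\eta\to0$. ∎

We use Gordon's theorem in the form given in [TOH]. Let $\mathsf G$ be an $m\times d$ matrix, and let $Z\in\mathbb R^m$ and $\Gamma\in\mathbb R^d$, all with independent standard normal entries. For compact sets $\mathcal U,\mathcal W$ and a continuous function $\psi$, put
$$\Phi=\min_{u\in\mathcal U}\max_{w\in\mathcal W}\{w\cdot\mathsf Gu+\psi(u,w)\},$$
$$\Phi'=\min_{u\in\mathcal U}\max_{w\in\mathcal W}\{\|u\|_2\,Z\cdot w-\|w\|_2\,\Gamma\cdot u+\psi(u,w)\}.$$
Then $P(\Phi<r)\le2P(\Phi'\le r)$. If the sets are convex and $\psi$ is convex–concave, then also $P(\Phi>r)\le2P(\Phi'\ge r)$.

**Lemma 12.** *Let $m=\lceil(1+\delta)n/h\rceil$. There is $c_0>0$ with the following property. Let $I\subset[n]$, let $b'\in\mathbb R^I$ satisfy $\big|\|b'\|_2/\sqrt n-\gamma\big|\le c_0$, and let $o\in\mathbb R^m$ be deterministic. Give the rows $g_j\in\mathbb R^I$ labels as in Lemma 11. Then w.h.p., uniformly in these choices,*
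$$\min_{\|u\|_2=\sqrt n}\frac1m\sum_j\big(y_j(o_j+u\cdot g_j)\big)_-\ge c_0 .$$

*Proof.* First use the limiting values of $\theta$ and $\gamma$. Consider the compact set of triples $(a,t,r)$ with $a\in[-\infty,\infty]$, $r\ge0$ and $t^2+r^2=1$. Put $\xi=(rZ-Y(a+tG))_+$.

Everywhere on this set, $E\xi^2>r^2h/(1+\delta)$. For finite $a$ and $r>0$ this follows from the definition of $h$, and the other cases are immediate. The functions $E\min\{\xi,K\}^2$ are continuous and increase to $E\xi^2$ as $K\to\infty$. By compactness, there are $K$ and $c>0$ such that everywhere
$$E\min\{\xi,K\}^2\ge r^2h/(1+\delta)+3c .$$
With $2c$ in place of $3c$, this persists under small changes of the parameters of $Y$.

Write $u=t\sqrt n\,e+u'$, where $e$ is a unit vector with $b'=\|b'\|_2e$, $u'\perp e$ and $\|u'\|_2=r\sqrt n$. Condition on $G_j=\sqrt n\,e\cdot g_j$ and on the labels. Apply Gordon's theorem in $u'$ with $\mathcal W=[0,1]^m$, once for each sign of $t$.

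Put $\xi_j=(rZ_j-y_j(o_j+tG_j))_+$ and $A=m^{-1}\sum_j\min\{\xi_j,K\}^2$. Choose $w_j=\min\{\xi_j,K\}/K$. The auxiliary objective, divided by $m$, is then at least
$$\frac1K\Big(A-\sqrt A\,\frac{r\|\Gamma\|_2}{\sqrt m}\Big)\ge\frac1{2K}\Big(A-\frac{r^2\|\Gamma\|_2^2}{m}\Big).$$

W.h.p. $\|\Gamma\|_2^2/m\le h/(1+\delta)+o(1)$. The summands of $A$ are independent and bounded, and w.h.p. $A$ is $O(1)$-Lipschitz in $(t,r)$. So w.h.p. $A\ge r^2h/(1+\delta)+c$ for all $(t,r)$. ∎

**Proposition 13.** *In regime II, $m=\lceil(1+\delta)n/h\rceil$ is good.*

*Proof.* Fix a small $\eta>0$ and a large $C_0$. By Lemma 5, with probability at least $1-C/C_0$,
$$\frac1m\sum_j|u\cdot z_j|\le C_0\frac{\|u\|_2}{\sqrt n}\quad\text{for all }u. \tag{3}$$
It suffices to show that the conclusion fails on (3) with probability $o(1)$. We choose constants in this order: $M$ large, then $\iota$ small, then $\zeta$ small.

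For $T\subset[n]$ and a vector $w$, let $w^{(T)}$ vanish on $T$ and equal $w$ minus its mean over $T^c$ elsewhere.

Let $f=a+\alpha\cdot x$ be a separator in balanced form. Let $T$ index the $\lceil\iota n\rceil$ largest $|\alpha_v|$, and let $\rho$ be the least of these values. With $u=\kappa\alpha^{(T)}$ we have
$$f=F+u\cdot z,\qquad\|u\|_\infty\le2\kappa\rho,$$
where $F$ is an affine function of $x_T$ alone.

*Case 1: $\|u\|_2\le\zeta^2\kappa\rho\sqrt n$.* The event $|u\cdot z|>\zeta\kappa\rho$ has empirical frequency at most $C_0\zeta$ and probability at most $2\zeta$. So $\{yF<-\zeta\kappa\rho\}$ has frequency at most $C_0\zeta$.

Over all $T$, $F$ and thresholds, these sets form a class with $D\le C\iota\log(1/\iota)n$. By the VC inequality, w.h.p. all such separators satisfy
$$P(yf<-2\zeta\kappa\rho)\le(C_0+2)\zeta+C\sqrt{\iota\log(1/\iota)} .$$
For small $\iota$ and $\zeta$, Lemma 4(c) gives $P(|f|>2\zeta\kappa\rho)\le\eta$.

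If $\rho>0$, this contradicts Lemma 6 with $s=|T|$, once $\zeta$ is small compared with $\sqrt\iota$. If $\rho=0$, it is the desired conclusion.

*Case 2: $\|u\|_2>\zeta^2\kappa\rho\sqrt n$.* We show that w.h.p. this case does not occur. After rescaling $f$, the vector $u$ lies in
$$\mathcal U_T=\{u:\ u_T=0,\ u\perp\mathbf 1,\ \|u\|_2=\sqrt n,\ \|u\|_\infty\le2\zeta^{-2}\}.$$

Generate $y_j$ by comparing $\sigma(\theta+b\cdot z_j)$ with an independent uniform variable. Define $y_j^{(T)}$ from the same variable, with $b^{(T)}$ in place of $b$. Note that $\|b-b^{(T)}\|_2\le C\sqrt{\iota n}$. Let $[\,\cdot\,]$ denote clipping to $[-M,M]$. For $o\in[-M,M]^m$, put
$$\Xi(T,o)=\min_{u\in\mathcal U_T}\frac1m\sum_j\Big(y_j^{(T)}\big(o_j+[u\cdot z_j]\big)\Big)_- .$$

For Gaussian rows, clipping changes this average by at most $(Mm)^{-1}\sum_j(u\cdot g_j)^2$. W.h.p. this is at most $9/M$ for all $u\in\mathcal U_T$. Take $M=18/c_0$. By Lemma 12, the Gaussian version of $\Xi$ has mean at least $c_0/2-o(1)$.

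Now fix $T$ and condition on the columns in $T$. Off $T$, the rows are independent uniform subsets of known sizes. We may assume that these sizes satisfy the hypothesis of Lemma 11, since otherwise (3) fails for $u=\mathbf 1_{T^c}$. Lemma 11 and McDiarmid's inequality give, for each $o$ and large $n$,
$$P\big(\Xi(T,o)\le c_0/4\ \big|\ \text{columns in }T\big)\le e^{-c_2m}.$$
Crucially, $c_2$ depends only on $c_0$ and $M$.

Round the vector $([F(x_j)])_{j\le m}$ to a grid of mesh at most $c_0/20$ in $[-M,M]$. The result is determined by comparing each $F(x_j)$ with boundedly many thresholds. As $F$ ranges over the affine functions of $x_T$, there are therefore at most $e^{C\iota\log(1/\iota)n}$ results. The number of sets $T$ obeys the same bound. So for small $\iota$, outside an event of probability $o(1)$, we have $\Xi(T,o)>c_0/4$ for all $T$ and all these rounded vectors.

Given a design satisfying (3), the expected fraction of indices with $y_j\ne y_j^{(T)}$ is at most $CC_0\sqrt\iota$. By Hoeffding's inequality and a union bound, for small $\iota$ this fraction is w.h.p. at most $c_0/(20M)$ for every $T$.

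But clipping is odd and nondecreasing, so $y_jf(x_j)\ge0$ implies $y_j([F(x_j)]+[u\cdot z_j])\ge0$. Rounding and changing the labels then give $\Xi(T,o)\le c_0/20+c_0/10$, a contradiction. ∎

## 5. Separation below the Gaussian threshold

In this section we are in regime II or III. We take $m=\lfloor(1-\delta)n/h\rfloor$ and assume $m\ge t_0/2$. Put $L=\log(em/n)$. Lemmas 7 and 8 give
$$m\ge n,\qquad L\le C(1+|\theta|),\qquad k\ge cL\log n .$$

**Lemma 14.** *There is $c_1\in(0,1)$ such that w.h.p. every $w\in\mathbb R^m$ with $\sum_jw_j(1,x_j)=0$ and $\|w\|_1=1$ satisfies*
$$\|w_J\|_1\le C(|J|/n)^{1/22}+C/\log n\qquad\text{whenever }|J|\le c_1nL^{-4}.$$

*Proof.* Order the rows so that $|w_1|\ge|w_2|\ge\cdots$. It suffices to treat $J=[s]$. Put $\xi=s/n$.

*Small sets: $\xi\le k^{-11/10}$.* We use expansion, following [BGIKS]. For a set of rows, its number of *repeats* is the sum of their sizes minus the size of their union. Let $\varrho(s)=66\big((s/n)^{1/22}+L/k\big)$.

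Take $s$ fixed rows, allowing $\xi\le2k^{-11/10}$, and expose their vertices one at a time. Each is a repeat with conditional probability at most $2k\xi\le4\xi^{1/11}$. So there are more than $\varrho(s)ks$ repeats with probability at most
$$\big(4e\xi^{1/11}/\varrho(s)\big)^{\varrho(s)ks}\le\xi^{3Ls}.$$
Since $\binom ms\le\xi^{-2Ls}$, w.h.p. this happens for no set of any such size.

Now let $\xi\le k^{-11/10}$ and $\varrho=\varrho(2s)$. Let $V$ be the union of the first $s$ rows. Let $r_j$ count the vertices of row $j$ that lie in earlier rows. At each vertex of $V$, the kernel equation bounds the weight $|w_j|$ of the first row through it by the total weight of the other rows through it. Summing over $V$ gives
$$k\|w_{[s]}\|_1\le2\sum_{j\le s}r_j|w_j|+\sum_{j>s}|w_j|\,(x_j\cdot\mathbf 1_V).$$

Summation by parts gives $\sum_{j\le s}r_j|w_j|\le\varrho k$. Split the last sum into consecutive blocks of $s$ rows. Each block has at most $2\varrho ks$ incidences with $V$, and its weights are at most the average weight in the preceding block. So the last sum is at most $2\varrho k$. Hence $\|w_{[s]}\|_1\le4\varrho$, as required.

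*Larger sets: $k^{-11/10}<\xi\le c_1L^{-4}$.* We use the small-ball method [Me]. Put $t=\lceil n\sqrt\xi\rceil\ge s$. Then $\min\{1,sp\}\ge\xi^{1/11}$, and
$$t\log(Cm/t)\le c'n\xi^{2/11}, \tag{4}$$
where $c'$ can be made as small as we wish by decreasing $c_1$.

For an upper bound, fix $t$ rows, a sign for each, and $u\in\{\pm1\}^n$. Apply Lemma 4(a) to $\sqrt{n/t}\,u$, noting that $\sqrt{n/t}\le\kappa$. It shows that $\sum\pm u\cdot z_j\le C\sqrt{tn}$, except with probability $e^{-3n}$. By (4) and a union bound, w.h.p. every signed sum of $t$ of the $z_j$ has $\ell_1$ norm at most $C\sqrt{tn}$.

The tail $(w_j)_{j>t}$ has $\ell_1$ norm at most $1$ and entries at most $1/t$. So it is a convex combination of vectors with exactly $t$ nonzero entries, each $\pm1/t$. Therefore
$$\Big\|\sum_{j\le t}w_jz_j\Big\|_1=\Big\|\sum_{j>t}w_jz_j\Big\|_1\le C\xi^{-1/4}. \tag{5}$$

For a lower bound, keep only the first $\lfloor n/2\rfloor$ columns. Relative to independent Bernoulli coordinates, the law of such a half-row has density at most
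$$\frac{\max_iP(\mathrm{Bin}(\lceil n/2\rceil,p)=i)}{P(\mathrm{Bin}(n,p)=k)}\le C.$$
So for a fixed set of $t$ rows we may treat the entries as independent, at the cost of a factor $C^t$ in probability.

Apply Lemma 6 and the VC inequality to the columns. Except with probability $e^{-cn\xi^{2/11}}$, for every choice of weights on these rows, at least $cn\xi^{1/11}$ columns $v$ satisfy
$$\Big|\sum_{j\le t}w_jz_{jv}\Big|\ge c|w_s|\sqrt\xi .$$
By (4), this survives the factor $C^t$ and a union bound over the sets of rows and over $s$.

Comparing with (5) gives $|w_s|\le Cn^{-1}\xi^{-37/44}$. Sum this bound over the indices above $nk^{-11/10}$, and add the bound for small sets. ∎

The next lemma converts approximate separation into exact separation. The spread of dual solutions is also central in [MRSS], for dense designs.

**Lemma 15.** *There is a constant $K$ such that the following holds w.h.p. Suppose that an affine function $f$ has violations $v_j=(1-y_jf(x_j))_+$ with*
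$$\sum_{j:\,v_j>0}e^{Kv_j}\le c_1nL^{-4}. \tag{6}$$
*Then the sample has a separator.*

*Proof.* Otherwise, Gordan's theorem gives a probability vector $w$ with $\sum_jw_jy_j(1,x_j)=0$. Then $0=\sum_jw_jy_jf(x_j)\ge1-\sum_jw_jv_j$.

The set $J_r=\{j:v_j>r\}$ has size at most $c_1nL^{-4}e^{-Kr}$, and is empty for $r>(\log n)/K$. Lemma 14, applied to $(w_jy_j)$, gives
$$\sum_jw_jv_j=\int_0^{(\log n)/K}\|w_{J_r}\|_1\,dr\le C/K .$$
This is less than $1$ for large $K$, a contradiction. ∎

**Proposition 16.** *In regime II, w.h.p. the first $m$ observations have a separator.*

*Proof.* Let $\phi(r)=1-e^{-(2-r)_+}$. We first find constants $a'$ and $M'$ such that, with $\mathcal U=\{u\perp\mathbf 1:\|u\|_\infty\le M'\}$ and Gaussian rows,
$$E\min_{u\in\mathcal U}\frac1m\sum_j\phi\big(y_j(a'+u\cdot g_j)\big)\to0. \tag{7}$$

Let $(a,t)$ attain $h$ at the limiting parameters. If $\gamma\to0$, we may take $t=0$ and replace $b$ by $0$, which changes (7) by $o(1)$. Otherwise put $G_j=b\cdot g_j/\gamma$.

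Let $\eta$ be small and $M$ large. Let $u'$ range over the vectors orthogonal to $\mathbf 1$ and $b$ with $\|u'\|_2\le\sqrt n$ and $\|u'\|_\infty\le M$. Apply the convex case of Gordon's theorem, with $\mathcal W=\{w\ge0:\|w\|_2\le1\}$, to
$$\Phi=\min_{u'}\Big\|\big(\eta-y_j(a+tG_j+u'\cdot g_j)\big)_{+}\Big\|_2 .$$

In the auxiliary problem, choose $u'$ as follows. Clip $\Gamma\in\mathbb R^n$ at $M/3$, project onto $\{\mathbf 1,b\}^\perp$, and rescale to length $\sqrt n$. The projection changes the entries by $o_P(1)$, uniformly. So for large $M$, w.h.p. this vector is admissible and $\Gamma\cdot u'\ge(1-\eta)n$. Hence w.h.p.
$$\Phi'\le\Big(\big\|(\eta+Z_j-y_j(a+tG_j))_+\big\|_2-(1-\eta)\sqrt n\Big)_+ .$$
The squared norm here is at most $(1-\delta+O(\eta))n$ w.h.p., so $\Phi'=0$ for small $\eta$. Thus $\Phi\le1$ w.h.p. Scaling by $2/\eta$ proves (7).

By Lemma 11, (7) also holds with $z_j$ in place of $g_j$. Let $\hat u$ be a minimizer and $f=a'+\hat u\cdot z$. Then $m^{-1}\sum_jP(v_j>0)\to0$.

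Let $\hat u^{(j)}$ be a minimizer with observation $j$ left out. Subtracting the two optimality inequalities shows that the $j$th loss at $\hat u$ is at most the $j$th loss at $\hat u^{(j)}$. Since $\phi$ is strictly decreasing on $(-\infty,2]$,
$$v_j\le2+|a'|+|\hat u^{(j)}\cdot z_j|. \tag{8}$$
The vector $\hat u^{(j)}$ is independent of $z_j$, so Lemma 4(a) gives $Ee^{2Kv_j}\le C$. By Cauchy–Schwarz, the sum in (6) has expectation $o(n)$. As $L$ is bounded, Lemma 15 applies. ∎

## 6. Rare outcomes

In this section we are in regime III, so $\epsilon=P(y=1)$, $\ell\to\infty$ and $\ell=O(\log n)$. For a sample size $m$, put
$$N=\epsilon m,\qquad S=\sum_{j\le m,\ y_j=1}z_j .$$

**Lemma 17.** *Suppose $Np\ge c\log n$ and $N\le Cn$. Then $E\|S\|_4^4\le CN^2/n$, and w.h.p.*
$$\|S\|_2\le(1+o(1))\sqrt N+CN/\sqrt n,\qquad\|S\|_\infty\le C\sqrt{N\log n/n}.$$

*Proof.* Put $\xi_j=z_j1_{\{y_j=1\}}$. By Lemma 4(b), each coordinate of $\xi_j$ has mean $O(\epsilon/n)$ and second moment $O(\epsilon/n)$. It is bounded by $1/\kappa\le C\sqrt{N/(n\log n)}$. Expanding the fourth moment and using Bernstein's inequality give the $\ell_4$ and $\ell_\infty$ bounds.

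We also have $\|ES\|_2\le CN/\sqrt n$ and $E\|S-ES\|_2^2\le N$. By Lemma 4(c) and Cauchy–Schwarz,
$$E(\xi_1\cdot\xi_2)^2\le C\epsilon^2\big(E(z_1\cdot z_2)^4\big)^{1/2}\le C\epsilon^2n^{-1/2}.$$
So the variance of $\|S-ES\|_2^2$ is at most $CN+CN^2n^{-1/2}=o(N^2)$. Apply Chebyshev's inequality. ∎

**Proposition 18.** *If $m=\lfloor(1-\delta)n/h\rfloor\ge t_0/2$, then w.h.p. the first $m$ observations have a separator.*

*Proof.* Here $Np\ge c\log n$ and $N=o(n)$. Put $R=\sqrt{n/N}$, so that $R^2\sim2\ell/(1-\delta)$ and $R/\kappa\le C/\sqrt{\log n}$. Let $\eta=\delta/4$, $u=RS$, and
$$f=u\cdot z-(1-\eta)R .$$

The vector $u^{(j)}=u-Rz_j1_{\{y_j=1\}}$ is independent of observation $j$. By Lemma 17, simultaneously for all $j$, it has squared $\ell_2$ norm at most $(1+o_P(1))n$ and cubed $\ell_3$ norm $O_P(n)$. W.h.p. its entries are at most $C\sqrt{\log n}$. By Lemma 4(a), w.h.p. every $u^{(j)}$ therefore satisfies
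$$E_ze^{\lambda u^{(j)}\cdot z}\le e^{(1+\eta)\lambda^2/2}\quad\text{for }|\lambda|\le R .$$
We condition on such a $u^{(j)}$ and bound the $j$th term of (6).

For a failure, $v_j=(1+u^{(j)}\cdot z_j-(1-\eta)R)_+$. Taking $\lambda=R\ge K$ gives
$$E\big[e^{Kv_j};\ v_j>0,\ y_j=-1\big]\le e^{R-(1-3\eta)R^2/2}\le\epsilon e^{-c\ell}.$$

For a success, $\|z_j\|_2=1$ gives $v_j=(1-\eta R-u^{(j)}\cdot z_j)_+$. Take $\lambda=\eta R/4\ge K$. Lemma 4(c) and Cauchy–Schwarz give
$$E\big[e^{Kv_j};\ v_j>0,\ y_j=1\big]\le C\epsilon\,e^{\lambda-4\lambda^2+(1+\eta)\lambda^2}\le\epsilon e^{-c\ell}.$$

So the sum in (6) is $O_P(ne^{-c\ell})$. Since $L\le C\ell$, Lemma 15 applies. ∎

**Proposition 19.** *W.h.p. $\tau\le\max\{\tau_0,(1+\delta)n/h\}$.*

*Proof.* Take a first sample of size $m=\lceil\max\{t_0/3,(1+\delta/2)n/h\}\rceil$ and a second of size $m'=\lceil\delta n/(4h)\rceil$. By Lemma 8, w.h.p. $m+m'\le\max\{\tau_0,(1+\delta)n/h\}$.

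We will reweight the failures in the second sample so that they surround the mean of the successes in the first. Fix $\eta>0$ small in terms of $\delta$.

*Step 1: the mean of the successes.* Let $q$ be this mean. Then $q=p\mathbf 1+(1+o_P(1))\kappa S/N$, and Lemma 17 applies. Let $\Lambda=\{v:q_v<(1-\eta)p\}$.

If $k>\log^3n$, then $Np\gg\log n$, so w.h.p. $q_v=(1+o(1))p$ for all $v$ and $\Lambda$ is empty. Otherwise w.h.p. $q_v\le Cp\to0$ for all $v$, and the Chernoff and Markov inequalities give $|\Lambda|\le n^{1-c}$. In both cases $|\Lambda|p\to0$.

Let $q'$ equal $p$ on $\Lambda$ and $q$ elsewhere. Then $\mathbf 1\cdot q'=k+o(1)$, and w.h.p.
$$\Delta^2:=\frac{\|q'-p\mathbf 1\|_2^2}{p(1-p)}\le(1+o(1))\big(\sqrt{n/N}+C\big)^2 .$$
In particular, $\Delta^2\le(2+o(1))\ell/(1+\delta/2)$ and $\Delta^2=o(k)$. Fix a first sample with these properties.

*Step 2: the tilted law.* Let $Q$ be the law of $(x^\circ,x,y)$ when $x^\circ$ has independent Bernoulli$(q_v')$ coordinates, and $x,y$ are generated from it as before. Let $\mathcal L=dQ/dP$.

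Under $Q$, $\log\mathcal L$ is a sum of independent terms with total variance $O(\Delta^2)$. The second derivative of the Bernoulli relative entropy at $r$ is $1/(r(1-r))$. So Taylor's theorem bounds the mean of $\log\mathcal L$ by
$$\frac{(1+o(1))\Delta^2}{2(1-\eta)}\le(1-2\eta)\ell .$$

The excess $d=\mathbf 1\cdot x^\circ-k$ has second moment $O(k)$, also when one coordinate is conditioned on. Hence $Q(x_v\ne x_v^\circ)\le Cp/\sqrt k$.

For $\alpha\perp\mathbf 1$, we have $E_Q(\alpha\cdot x^\circ)^2\le Cp(1+\Delta^2)\|\alpha\|_2^2$. Given $x^\circ$, the variable $\alpha\cdot(x-x^\circ)$ has mean at most $|d|\,|\alpha\cdot x^\circ|/k$ in absolute value. Its variance is at most $\sum_v\alpha_v^2\,Q(x_v\ne x_v^\circ\mid x^\circ)$. As $\Delta^2=o(k)$, these bounds give
$$E_Q|\alpha\cdot(x-x^\circ)|\le o(1)\min\{p\|\alpha\|_1,\ \sqrt p\,\|\alpha\|_2\}. \tag{9}$$

They also give $E_Q|b\cdot z|=O(\sqrt\ell)$. Since $\theta=-\ell+O(1)$, the event
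$$\mathcal G=\{y=-1,\ \ \mathcal L\le e^{(1-\eta)\ell},\ \ x\cdot\mathbf 1_\Lambda\le1\}$$
has $Q$-probability $1-o(1)$. So does the event $\{x_\Lambda=0\}$.

Conditioning on $x_v^\circ=1$ changes $d$, $b\cdot z^\circ$ and $\log\mathcal L$ by $O(1)$. So, uniformly in $v$, with conditional probability $1-o(1)$ the event $\mathcal G$ holds and $x$ avoids $\Lambda\setminus\{v\}$.

*Step 3: test functions.* Let $\mathcal F$ consist of the functions $F(x)=a+\alpha\cdot(x-q')$ with $\alpha_\Lambda=0$, $\alpha\perp\mathbf 1$ and $E_Q|F(x^\circ)|=1$. Clearly $|a|\le1$. We claim that $\alpha=\alpha'+\alpha''$, where both parts vanish on $\Lambda$, are orthogonal to $\mathbf 1$, and satisfy
$$p\|\alpha'\|_1+\sqrt p\,\|\alpha''\|_2\le C. \tag{10}$$

Let $\chi$ be the difference of two independent copies of $x^\circ$, and let $r_v=Q(\chi_v\ne0)\asymp p$. Suppose $\|w\|_\infty\le1$, $\sum_vr_vw_v^2\le1$, and $w_v\alpha_v\ge0$ for all $v$. Then
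$$2\ge E\big[(\alpha\cdot\chi)\sin(w\cdot\chi)\big]=\sum_v\alpha_vr_v\sin w_v\prod_{u\ne v}\big(1-r_u(1-\cos w_u)\big)\ge cp\,\alpha\cdot w .$$
Duality of norms gives a decomposition satisfying (10). Now project both parts onto the required subspace. This at most doubles the $\ell_1$ norm and does not increase the $\ell_2$ norm.

*Step 4: reweighting.* Couple each observation of the second sample with its $x^\circ$. Let $W=\mathcal L1_{\mathcal G}$, and write $\hat EH=(m')^{-1}\sum_jW_jH(x_j)$, with the sum over that sample.

Define $H_F(x)=F(x)_+$ if $x_\Lambda=0$, and $H_F(x)=-|F(x)|$ otherwise. Let $\mathcal A=\mathcal G^c\cup\{x_\Lambda\ne0\}$. Then, uniformly over $\mathcal F$,
$$\big|E[WH_F(x)]-E_QF(x^\circ)_+\big|\le E_Q|F(x)-F(x^\circ)|+2E_Q\big[|F(x^\circ)|1_{\mathcal A}\big]=o(1).$$
The first term is small by (9) and (10). In the second, use the conditional estimate of Step 2 for $\alpha'$ and Cauchy–Schwarz for $\alpha''$.

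Next we control the fluctuations. By Lemma 7, $\omega:=e^{(1-\eta)\ell}n/m'\to0$. With random signs $\varepsilon_j$, let $V=(m')^{-1}\sum_j\varepsilon_jW_j(x_j-q')$. Each coordinate of $V$ has variance at most $Cp\omega/n$ and summands bounded by $\omega/n$. Since $\log n\le Cpn$, Cauchy–Schwarz and Bernstein's inequality give
$$E\|V\|_2\le C\sqrt{p\omega},\qquad E\|V\|_\infty\le Cp\sqrt\omega .$$
The scalar $(m')^{-1}\sum_j\varepsilon_jW_j$ has variance at most $\omega/n$. So symmetrization, contraction and (10) show that w.h.p.
$$\sup_{F\in\mathcal F}\big|\hat EH_F-E_QF(x^\circ)_+\big|=o(1). \tag{11}$$
Likewise, Step 2 and Bernstein's inequality give w.h.p. $\hat Ex_v=(1+o(1))p>q_v$ for all $v\in\Lambda$.

*Step 5: conclusion.* Let $f$ separate both samples. After adding a multiple of $\mathbf 1\cdot x-k$ and rescaling,
$$f=F+\sum_{v\in\Lambda}c_vx_v,\qquad F\in\mathcal F\cup\{0\}.$$
On $\mathcal G$ we have $f_+\ge H_F+\sum_v(c_v)_+x_v$. Only failures have positive weight, so
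$$0=\hat Ef_+\ge\hat EH_F+\sum_{v\in\Lambda}(c_v)_+\hat Ex_v. \tag{12}$$

Suppose $F\in\mathcal F$, and put $a=E_QF(x^\circ)=F(q)$. Since $q$ is a mean of successes, $f(q)\ge0$. Hence $\sum_v(c_v)_+q_v\ge a_-$. By (11), the right side of (12) is at least
$$\frac{1+a}2+a_--o(1)\ge\frac12-o(1),$$
which is impossible.

So $F=0$, and (12) gives $c_v\le0$ for all $v$. Some $c_v$ is negative. By time $\tau_0$ there is a success containing this $v$, and it violates $f$. ∎

## 7. Proofs of the main results

### Theorem 1 and Corollary 2

We always have $\tau\ge\tau_0$.

In regime I, Lemma 10, Proposition 9 and Lemma 8 give $\tau=\tau_0$ w.h.p. Also $n/h=o(t_0)$. None of this uses the bound on $\theta$.

In regime II, the upper bound follows from Propositions 13 and 9, after adjusting $\delta$. By Lemma 8, one of the two hypotheses of Proposition 9 holds. In regime III, the upper bound is Proposition 19.

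For the lower bound in regimes II and III, let $m=\lfloor(1-\delta)n/h\rfloor$. If $m\ge t_0/2$, apply Proposition 16 or 18. Otherwise Lemma 8 gives $k\le\log^3n$ and $\tau_0>m$ w.h.p. This proves Theorem 1.

Corollary 2 follows from Lemmas 7 and 8. Indeed, if $b=0$ or $k\to\infty$, then $\lambda_v^\pm\sim pP(y=\pm1)$ uniformly in $v$, so $t_0\sim\log n/(p\epsilon)$. ∎

### Theorem 3

We may assume that $(\theta,\gamma)$ converges. In §§4–5, omit the balancing and every constraint or projection involving $\mathbf 1^\perp$.

Lemma 5 holds without this constraint for $D_j=z_j$ or $g_j$, because the coordinates are uncorrelated. Lemma 11 needs no coupling step. Its Taylor remainder is $O(\min\{r^2,|r|^3\})$, and $nE\min\{z_{11}^2,|z_{11}|^3\}\to0$ in both cases.

**Case (b).** Put $k=np$. Lemma 4 holds by the same proof, and Lemma 6 was proved for this design. So Proposition 13 holds. Since $t_0=o(n)$, the first case of Proposition 9 gives the upper bound.

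W.h.p. all rows have size $(1+o(1))k$, and given their sizes they are uniform subsets. So the expansion argument in Lemma 14 holds with different constants. The rest of §5 is unchanged, and gives the lower bound.

**Case (a), upper bound.** Normalize so that $x=\sqrt n\,z$, and read $\kappa=\sqrt n$ and $p=1$ in Proposition 13.

Lemma 6 holds with $p=1$. In its proof, let $R$ count the large coordinates at which two independent copies of $x$ differ by at least a small constant. In place of Lemma 4(c), Chebyshev's inequality gives $E[\pi1_A]\ge c(\eta)>0$ whenever $P(A)\ge\eta$. This is all that Proposition 13 needs from it, so $\lceil(1+\delta)n/h\rceil$ is good.

By Lemma 6, every nonzero affine $f$ has $P(f\ne0)\ge c$. So w.h.p. there is no separator at this sample size.

**Case (a), lower bound.** Let $m=\lfloor(1-\delta)n/h\rfloor$. The proof of Proposition 16 gives violations satisfying (8) and $m^{-1}\sum_jP(v_j>0)\to0$.

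The variables $(u\cdot z)^2$ with $\|u\|_\infty\le M'$ are uniformly integrable. To see this, split each coordinate of $x$ into a centered bounded part and a centered part of small variance. Hence $\|v\|_2=o_P(\sqrt n)$.

By Gordan's theorem, as in Lemma 15, it now suffices to prove the following. Every $w$ with $\sum_jw_jz_j=0$ and $\|w\|_1=1$ has $\|w\|_2=O_P(n^{-1/2})$, uniformly.

The proof of Lemma 5, applied to the columns, gives
$$\Big\|\sum_jw_jz_j\Big\|_1\le O_P(\sqrt n)\,\|w\|_2\quad\text{for all }w.$$

For a column $\chi$ of the design, symmetrization, Jensen's inequality and Khintchine's inequality give $E|w\cdot\chi|\ge c\|w\|_2$. By Paley–Zygmund, $P(|w\cdot\chi|\ge c\|w\|_2)\ge c$. So for a small constant $\iota$, the VC inequality gives w.h.p.
$$\Big\|\sum_jw_jz_j\Big\|_1\ge c\sqrt n\,\|w\|_2\quad\text{whenever }|\operatorname{supp}w|\le\lceil\iota n\rceil .$$

Now let $w$ be a kernel vector with $\|w\|_1=1$, and let $T$ index its $\lceil\iota n\rceil$ largest entries in absolute value. The two bounds give $\|w_T\|_2\le O_P(1)\|w_{T^c}\|_2$. Finally, $\|w_{T^c}\|_2\le(\iota n)^{-1/2}$. ∎
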